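\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\newcommand{\BB}{\mathcal B}
\newcommand{\qi}{\mathbf i}
\newcommand{\qj}{\mathbf j}
\newcommand{\qk}{\mathbf k}
\title{\textbf{Weak Commensurability and Discreteness}\\[3pt]
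\large Diagonal return, exact correction, and a finitely generated counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The eigenvalues of a finitely generated Zariski-dense group, taken up to
multiplicative dependence, do not decide whether the group is discrete.
Let $\OO$ be the ring of Hamilton quaternions with coordinates in
$\Z[1/2]$. For every sufficiently large $m$, we construct a finitely
generated Zariski-dense subgroup $\Gamma$ of $\SL_m(\OO)$ that is discrete
in $\SL_m(\HH)$ and contains a conjugate of a power of every loxodromic
element of $\SL_m(\OO)$. It follows that $\Gamma$ is weakly commensurable
to the topologically dense group $\SL_m(\OO)$. This answers negatively,
over both $\R$ and $\C$, the question of Prasad and Rapinchuk whether weak
commensurability preserves discreteness. The group $\Gamma$ has no
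nontrivial unipotent element, so the existence of unipotents is not
preserved either. The proof approximates a conjugacy class by a return
argument for Schur complements, and removes the error by means of
self-referential elements of a Rips group.
\end{abstract}

\section{Introduction and main results}

Weak commensurability compares two linear groups through the
multiplicative relations among their eigenvalues. For Zariski-dense
groups it retains a large amount of algebraic and arithmetic information.
Discreteness is a topological property, and at an archimedean place it
cannot in general be read from the spectrum of a single element.
We ask whether it can be read from the spectra of all elements together.

The main construction is a finitely generated discrete subgroup of a dense
$S$-arithmetic group that meets every loxodromic conjugacy class up to
powers (Theorem~\ref{thm:main}). Its main consequence is that neither
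discreteness nor the absence of unipotents is an invariant of weak
commensurability (Theorem~\ref{thm:weak}).
Theorem~\ref{thm:oracle} is a separate group-theoretic statement, which is
responsible for finite generation.

The question belongs to the program of Prasad and Rapinchuk
\cite{PR09,PR14}. They showed that weakly commensurable finitely generated
Zariski-dense subgroups of absolutely almost simple groups have the same
adjoint trace field and Weyl groups of the same order. They also showed
that, over a nonarchimedean local field, discreteness of one such subgroup
implies discreteness of the other. Among the open problems of \cite{PR14}
they ask whether this remains true over $\R$ and $\C$. They further ask
whether cocompactness passes between weakly commensurable lattices, and
observe that this is a question about unipotent elements which is
meaningful for arbitrary Zariski-dense subgroups. Later work, such as
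\cite{CRR}, constrains the algebraic hulls of weakly commensurable groups.
To our knowledge the archimedean discreteness question has remained open.
The closest earlier example, given in \cite{PR09}, is a subgroup of
infinite index in $\SL_2(\Z)$ that is weakly commensurable to $\SL_2(\Z)$;
there both groups are discrete.

The method starts from an idea of Cano, Gusevskii and L\'opez-Flores
\cite[Propositions~4.10--4.11 and Corollary~4.12]{CGL}. To prescribe
spectral data inside a given Zariski-dense group, they separate fixed
connecting elements by large powers of an expanding element. The Schur
complements of the connectors then multiply, and their products fill out a
compact group. They use this at finite places to solve norm equations.
We use it at the real place to approximate a whole conjugacy class, and we
then turn the approximation into an equality.

\subsection{The main construction: all loxodromic classes in a discrete group}

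Let $D$ be the algebra of rational Hamilton quaternions, put
$\HH=D\otimes\R$, and let
\[
\OO=\Z[\tfrac12]+\Z[\tfrac12]\qi+\Z[\tfrac12]\qj+\Z[\tfrac12]\qk .
\]
The symbol $\SL$ refers to reduced norm one; thus
$\GL_d(\Z)\subset\SL_d(\OO)$. The $\Q$-group $G=\SL_{m,D}$ is absolutely
almost simple and simply connected, with $G(\R)=\SL_m(\HH)$ and
$G(\C)=\SL_{2m}(\C)$. Put
\[
\Lambda=\SL_m(\OO),\qquad
\Lambda(q)=\{g\in\Lambda:g\equiv1\bmod q\OO\}\quad(q\text{ odd}).
\]
Matrices act on columns, scalars act on the right, and $\|\cdot\|$ is the
Euclidean operator norm. The ring $\OO$ is dense in $\HH$, and elementary
matrices generate $G(\R)$. Hence $\Lambda$ is dense in $G(\R)$.
An element of $G(\R)$ is \emph{loxodromic} if it is conjugate to a diagonal
matrix whose entries have pairwise distinct absolute values.

For all sufficiently large $m$, Theorem~\ref{thm:main} gives a finitely
generated Zariski-dense subgroup $\Gamma\subset\Lambda$, discrete in
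$G(\R)$, with the following property. For every loxodromic
$\gamma\in\Lambda$ there are $k\ge1$ and $x\in\Lambda$ such that
\[
x\gamma^kx^{-1}\in\Gamma .
\]
Every nontrivial element of $\Gamma$ has spectral radius greater than one.

\subsection{The main consequence: two properties that are not preserved}

Semisimple elements $\gamma_1,\gamma_2$ are \emph{weakly commensurable} if
there are maximal tori $T_i\ni\gamma_i$ and characters $\chi_i$ of $T_i$
with $\chi_1(\gamma_1)=\chi_2(\gamma_2)\ne1$. Two Zariski-dense subgroups
are weakly commensurable if every semisimple element of infinite order in
either one is weakly commensurable to such an element in the other.

Theorem~\ref{thm:weak} shows that $\Gamma$ and $\Lambda$ are weakly
commensurable. Both are finitely generated. The first is discrete and has
no nontrivial unipotents, while the second is not discrete and is generated
by unipotents. The same pair serves in $\SL_m(\HH)$ and in $\SL_{2m}(\C)$.
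We do not compute an admissible value of $m$. The cocompactness question
for lattices is not addressed, and neither is the discreteness question
inside any one smaller or split real group.

\subsection{Earlier tools and proof ideas}

Infinitely many conjugacy classes must be accommodated by finitely many
generators. We use block matrices $\rho(w)\oplus\psi(w)$, where $w$ ranges
over a finitely generated group. The integral block $\rho(w)$ is large and
forces discreteness. The block $\psi(w)$ is smaller at the real place, but
its denominators can be enormous, and it supplies corrections.

The correction that is needed depends on $\rho(w)$, so we must solve an
equation $\psi(w)=F(\rho(w))$. Theorem~\ref{thm:oracle} solves such
equations for every computable $F$ with suitably bounded values. It
combines the two-generator embedding of Neumann--Neumann \cite{NN},
Olshanskii's undistorted form \cite{Ol} of Higman's theorem, the Rips
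construction \cite{Rips}, and Kleene's recursion theorem \cite{Rogers}.
Transferring algorithmic phenomena to finitely generated linear groups in
this way goes back to Mihailova, Rips, and Haglund--Wise \cite{HW}.
The growth estimate for Coxeter groups that we prove is related to the
estimates in \cite{DFWZ}.

The density statement behind our return argument is a form of results of
Benoist \cite{Ben} and Guivarc'h--Raugi \cite{GR}; see also \cite{GQX} on
non-arithmeticity. We prove the version we need. The final error is
factored by a stable-range argument in the style of Bass \cite{Bass},
carried out with control at the real place. Discreteness follows from a
product estimate that is uniform in the word, as in
\cite[Lemma~2.2]{CGL}. The use of a positive matrix coefficient to form
discrete free products also appears in \cite{DGK}.

\subsection{Organization}

Section~\ref{sec:oracle} constructs $\rho$ and $\psi$.
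Section~\ref{sec:return} approximates conjugacy classes, and
Section~\ref{sec:correction} factors the error.
Section~\ref{sec:main} assembles the discrete group.
Section~\ref{sec:weak} treats the semisimple elements that are not
loxodromic and deduces weak commensurability.

\section{Self-referential elements with controlled real norm}
\label{sec:oracle}

Let $\SL_\infty(\OO)=\bigcup_r\SL_r(\OO)$, with the usual upper left
inclusions, and put
\[
\BB=\{x\in\SL_\infty(\OO):\|x\|\le2,\ \|x^{-1}\|\le2\}.
\]
Membership in $\BB$ is decidable, since it asks whether two rational
symmetric matrices are positive semidefinite. For a real matrix $b$, let
$S(b)$ be the sum of all its entries.

\begin{theorem}\label{thm:oracle}
There are a finitely generated group $\Delta$, a faithful representation
$\rho:\Delta\to\GL_d(\Z)$, a subgroup $\Theta\subset\Delta$, and a
homomorphism $\psi:\Theta\to\SL_\infty(\OO)$ with the following properties.
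\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item One has $\|\rho(w)\|\le2d\,S(\rho(w))$ for all $w\in\Delta$. For each
$\varepsilon>0$, all but finitely many $w\in\Theta$ satisfy
$\|\psi(w)\|\le\varepsilon S(\rho(w))$.
\item If $w\ne1$, then $\rho(w)$ has spectral radius greater than one.
\item For every subgroup $\Delta'$ of finite index in $\Delta$ and every
$r\ge3$, the group
$\Theta(\Delta',r)=\Delta'\cap\psi^{-1}(\SL_r(\OO))$ is finitely generated.
\item For such $\Delta'$ and $r$, and every computable map
$F:\rho(\Delta')^8\to(\BB\cap\SL_r(\OO))^8$, there are
$w_1,\ldots,w_8\in\Theta(\Delta',r)$ with
\begin{equation}\label{eq:fixed}
(\psi(w_1),\ldots,\psi(w_8))=F(\rho(w_1),\ldots,\rho(w_8)).
\end{equation}
\end{enumerate}
\end{theorem}

The integer $d$ does not depend on $r$ or on $F$. This will allow us to
choose the ambient dimension after $d$ is known.

\subsection{A finitely presented group recording all computations}

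\begin{lemma}\label{lem:elementary}
For $r\ge3$, the group $\SL_r(\OO)$ is generated by the elementary matrices
$e_{ij}(x)$ with $x\in\{1,\frac12,\qi,\qj\}$, all of which lie in $\BB$.
The group $\SL_\infty(\OO)$ has no proper subgroup of finite index.
\end{lemma}
\begin{proof}
The ring $\OO$ is obtained from the Euclidean ring of Hurwitz quaternions
by inverting $2$. Row reduction and Whitehead's lemma therefore reduce any
element of $\SL_r(\OO)$, modulo elementary matrices, to
$\diag(\epsilon,1,\ldots,1)$ with $\epsilon\in\OO$ of norm one. A sum of
four integer squares is divisible by $8$ only if all four are even, so
$\epsilon$ is one of the $24$ Hurwitz units. These units form the
commutator subgroup of the group that they generate together with $1+\qi$;
this is the usual fact about the binary octahedral group. Whitehead's lemma
now shows that $\diag(\epsilon,1,\ldots,1)$ is a product of elementary
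matrices. The listed values of $x$ generate $\OO$ as a ring, and
$[e_{ij}(x),e_{jk}(y)]=e_{ik}(xy)$. This proves the first assertion.

A normal subgroup of finite index in $\SL_\infty(\OO)$ contains
$e_{1j}(1)e_{1k}(-1)$ for some distinct $j,k>1$. Taking the commutator with
$e_{jl}(x)$, where $l\notin\{1,j,k\}$, gives $e_{1l}(x)$. Conjugation by
permutation matrices then gives every elementary matrix.
\end{proof}

Fix a standard enumeration of Turing machines, run on empty input. If
machine $e\ge0$ halts and its output encodes an element of $\BB^8$, denote
this output by $(x_{8e+1},\ldots,x_{8e+8})$. Otherwise these eight symbols
are undefined. Every element of $\BB$ occurs as some $x_\nu$.

\begin{lemma}\label{lem:universal}
There are a finitely presented group $K$, an embedding
$\iota:\SL_\infty(\OO)\to K$, a constant $C_0$, and a computable sequence
of words $v_1,v_2,\ldots$ in the generators of $K$, such that
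\[
v_\nu=\iota(x_\nu)\ \text{ whenever $x_\nu$ is defined},\qquad
\|x\|\le C_0^{|\iota(x)|_K}\ \text{ for all }x\in\SL_\infty(\OO).
\]
\end{lemma}
\begin{proof}
In the free group on $g,\sigma$, put
$v_\nu=[\sigma^{-3^\nu}g\sigma^{3^\nu},g]$, where $[a,b]=aba^{-1}b^{-1}$.
Let $E$ be its quotient by all words $R(v_{\nu_1},\ldots,v_{\nu_n})$ for
which the $x_{\nu_i}$ are defined and $R(x_{\nu_1},\ldots,x_{\nu_n})=1$.
These relators are recursively enumerable. Since $\BB$ generates
$\SL_\infty(\OO)$, the assignment $x_\nu\mapsto v_\nu$ defines a
homomorphism $\iota:\SL_\infty(\OO)\to E$.

We represent $E$ by bounded operators; the representation need not be
computable. Put $\tilde x_\nu=x_\nu$ if this is defined, and
$\tilde x_\nu=1$ otherwise. Let
\[
\mathcal H_0=\ell^2(\mathbb N;\HH),\qquad
\mathcal H_1=\ell^2(\Z;\mathcal H_0),\qquad
\mathcal H_2=\ell^2(\Z;\mathcal H_1).
\]
On $\mathcal H_1$, let $\tau$ be the forward shift, and let $\xi_\nu$ act
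by $\tilde x_\nu$ on the coordinates $p\ge0$ and trivially on the others.
Then $[\xi_\nu,\tau]$ acts by $\tilde x_\nu$ on coordinate $0$ and
trivially elsewhere. On $\mathcal H_2$, let $\sigma$ be the forward shift.
Let $g$ act by $\tau$ on coordinate $0$, by $\xi_\nu$ on coordinate
$3^\nu$, and trivially on the remaining coordinates.

A sum of two powers of $3$ is even. Hence $0$ is the only coordinate on
which both $g$ and $\sigma^{-3^\nu}g\sigma^{3^\nu}$ can act nontrivially.
Thus $v_\nu$ acts by $\tilde x_\nu$ on one fixed copy of $\mathcal H_0$ and
trivially on its orthogonal complement. All relators of $E$ hold, and
$\iota(x)$ acts as $x\oplus1$. In particular $\iota$ is injective.
Since $\sigma$ is an isometry and $\|g^{\pm1}\|\le2$, we have
$\|x\|\le2^{|\iota(x)|_E}$.

By Olshanskii's theorem \cite{Ol}, every finitely generated recursively
presented group is an undistorted subgroup of a finitely presented group.
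Apply it to $E$ to obtain $K$.
\end{proof}

\subsection{A positive representation with rapid growth}

\begin{lemma}\label{lem:coxeter}
Let $W$ be a right-angled Coxeter group on $d$ generators, none of which is
central. For every integer $t\ge7$ there is a faithful representation
$\rho:W\to\GL_d(\Z)$ such that
\[
S(\rho(w))\ge(t-1)^{2(|w|/d-1)},\qquad \|\rho(w)\|\le2d\,S(\rho(w)).
\]
\end{lemma}
\begin{proof}
Index a basis $(e_s)$ by the generators, and write $s\nsim s'$ if $s$ and
$s'$ do not commute. Put
\[
\delta_s(x)=t\sum_{s'\nsim s}x_{s'}-2x_s,\qquad
\rho(s)x=x+\delta_s(x)e_s .
\]
These maps satisfy the relations of $W$. Suppose that all coordinates of
$x$ lie in $[\frac12,\frac32]$, so that every $\delta_s(x)$ is positive.
Apply a reduced word $w=s_n\cdots s_1$ to $x$ one letter at a time, and let
$\mu_j$ be the increment at step $j$. We prove by induction on $j$ that
\[
\mu_j>0,\qquad \mu_j\ge(t-1)\mu_i\quad\text{if $i<j$ and $s_i\nsim s_j$}.
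\]
Write $s=s_j$. If $s$ has not occurred before, then
$\mu_j=\delta_s(x)+t\sum_{i<j,\,s_i\nsim s}\mu_i$, and the claim follows.
Otherwise let $j'$ be its previous occurrence. Then
\[
\mu_j=-\mu_{j'}+t\sum_{j'<i<j,\ s_i\nsim s}\mu_i .
\]
The sum is nonempty because the word is reduced. Its largest term $\mu$
satisfies $\mu\ge(t-1)\mu_{j'}$, so $\mu_j\ge(t-1)\mu$. If $i<j'$ and
$s_i\nsim s$, then $\mu_i\le\mu_{j'}\le\mu$. This completes the induction
and also gives $\mu_j\ge(t-1)^2\mu_{j'}$.

For $x=\mathbf 1=(1,\ldots,1)^t$, each first increment is at least one.
Some letter occurs at least $n/d$ times, which proves the lower bound.
Positivity of the increments also proves faithfulness. Finally, the vectors
$\rho(w)(\mathbf 1\pm e_s/2)$ have positive coordinates. Every column of
$\rho(w)$ therefore has $\ell^1$-norm at most $2S(\rho(w))$.
\end{proof}

\subsection{The fixed-point property}

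\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
Let $K$ be given by Lemma~\ref{lem:universal}. The Rips construction
\cite{Rips} gives a finitely presented $C'(1/6)$ group $\widehat\Delta$ and
a surjection $\pi:\widehat\Delta\to K$ with finitely generated kernel $R$.
The hyperbolic group $\widehat\Delta$ acts properly and cocompactly on a
CAT(0) cube complex \cite{Wise}. By \cite{Agol}, a subgroup $\Delta$ of
finite index is the fundamental group of a compact special cube complex.
It is torsion-free and embeds as an undistorted subgroup of a right-angled
Artin group \cite{HW}, hence of a right-angled Coxeter group $W$ \cite{DJ}.
After taking a free product with $\Z/2$, no generator of $W$ is central.
Put
\[
\Theta=\Delta\cap\pi^{-1}(\iota(\SL_\infty(\OO))),\qquad
\psi=\iota^{-1}\circ\pi .
\]

Since $\Delta$ is undistorted in $W$, Lemma~\ref{lem:universal} gives
$C\ge1$ with $\|\psi(w)\|\le C^{|w|}$ on $\Theta$, where $|w|$ is the
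length in $W$. Apply Lemma~\ref{lem:coxeter} with $(t-1)^{2/d}\ge2C$.
This proves (i). For $w\ne1$ in $\Delta$, the length $|w^n|$ grows
linearly, because $\Delta$ is torsion-free, hyperbolic and undistorted.
Thus $\|\rho(w)^n\|$ grows exponentially, which proves (ii).

Let $\Delta'$ have finite index in $\Delta$. Then $\pi(\Delta')$ has finite
index in $K$, so Lemma~\ref{lem:elementary} gives
\begin{equation}\label{eq:onto}
\iota(\SL_\infty(\OO))\subset\pi(\Delta').
\end{equation}
Hence $\Theta(\Delta',r)$ is an extension of $\SL_r(\OO)$ by
$R\cap\Delta'$. Both groups are finitely generated, which proves (iii).

For (iv), fix a finite set $R_0\subset R$ meeting every left coset of
$R\cap\Delta'$ in $R$. Fix lifts of the generators of $K$, and use them to
lift $v_\nu$ to a word $\hat v_\nu$ in $\widehat\Delta$. Let $u_\nu$ be the
first element of $\hat v_\nu R_0$ that lies in $\Delta'$, and put $u_\nu=1$
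if there is none. Membership in a fixed subgroup of finite index is
decidable, so $\nu\mapsto\rho(u_\nu)$ is computable. If
$v_\nu\in\pi(\Delta')$, the first case occurs and $\pi(u_\nu)=v_\nu$.

The map
\[
e\longmapsto F(\rho(u_{8e+1}),\ldots,\rho(u_{8e+8}))
\]
is total and computable. By Kleene's recursion theorem
\cite[Chapter~11]{Rogers}, there is an $e$ such that machine $e$ halts with
the value of this map at $e$ as its output. Then each $x_{8e+i}$ is
defined, and $v_{8e+i}=\iota(x_{8e+i})$ lies in $\pi(\Delta')$ by
\eqref{eq:onto}. The elements $w_i=u_{8e+i}$ satisfy
$\psi(w_i)=x_{8e+i}$, which is \eqref{eq:fixed}.
\end{proof}

\section{Diagonal return and approximation of conjugacy classes}
\label{sec:return}

Let $L$ be the diagonal subgroup of $G(\R)$. Then $L=A\times M$, where $A$
consists of the positive diagonal matrices and $M=\Sp(1)^m$. Let $N^-$ and
$N^+$ be the lower and upper unitriangular groups. On the Zariski-open set
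$\Omega=N^-LN^+$, write
\[
h=n^-(h)\,\Phi(h)\,n^+(h).
\]
The three components are regular functions of $h$, and the entries of
$\Phi(h)$ are its successive Schur complements. Let $A_\Z\subset A$ be the
lattice of matrices whose diagonal entries are integral powers of $2$.

\begin{theorem}\label{thm:approx}
Let $\Gamma_0\subset\Lambda$ be finitely generated and Zariski-dense, and
suppose that it contains a subgroup of finite index in $A_\Z$. There is an
odd integer $q_0$ with the following property. For every
$J\in\Gamma_0\Lambda(q_0)$, every loxodromic $\gamma\in\Lambda$, every odd
$q$ and every $\delta>0$, there are $w\in\Gamma_0$, $k\ge1$ and
$x\in\Lambda$ such that
\begin{equation}\label{eq:error}
z=x\gamma^kx^{-1}(Jw)^{-1}\quad\text{satisfies}\quad
z\in\Lambda(q),\quad\|z-1\|<\delta .
\end{equation}
\end{theorem}

\noindent\textit{Outline of the proof.}
Lemma~\ref{lem:return} shows that Schur complements multiply when they are
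separated by large diagonal matrices. Lemma~\ref{lem:closure} shows that
their products are dense in a compact quotient of $L$. As in \cite{CGL},
the connectors are selected first and the large exponent last.

\subsection{Products with fixed connectors}

A sequence $\diag(z_1,\ldots,z_m)$ in $L$ is \emph{contracting} if all
ratios $|z_{i+1}|/|z_i|$ tend to zero. For such a sequence $z$, one has
$znz^{-1}\to1$ uniformly on compact subsets of $N^-$, and $z^{-1}nz\to1$
uniformly on compact subsets of $N^+$.

\begin{lemma}\label{lem:return}
Fix $h_0,\ldots,h_b\in\Omega$, and let $a_0,\ldots,a_b$ run through
contracting sequences in $A$. Then $g=h_0a_0h_1a_1\cdots h_ba_b$ eventually
lies in $\Omega$, and
\[
n^-(g)\to n^-(h_0),\qquad n^+(g)\to1,\qquad
\Phi(g)\,(a_0\cdots a_b)^{-1}\to\Phi(h_0)\cdots\Phi(h_b).
\]
\end{lemma}
\begin{proof}
For $b=0$, use $h_0a_0=n^-(h_0)\,\Phi(h_0)a_0\,(a_0^{-1}n^+(h_0)a_0)$.
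Suppose the assertion holds for $g$, and append $ha$ with $h\in\Omega$.
The element $h'=n^+(g)h$ tends to $h$, so it eventually lies in $\Omega$.
Then
\[
gha=n^-(g)\bigl(\Phi(g)n^-(h')\Phi(g)^{-1}\bigr)\cdot
\Phi(g)\Phi(h')a\cdot\bigl(a^{-1}n^+(h')a\bigr).
\]
The sequences $\Phi(g)$ and $a$ are contracting, so both conjugates in
parentheses tend to one. Since $A$ is central in $L$, the induction is
complete.
\end{proof}

\subsection{The compact closure}

\begin{lemma}\label{lem:closure}
Let $\Gamma'\subset\Lambda$ be Zariski-dense and contain a subgroup $A'$ of
finite index in $A_\Z$. The semigroup generated by
$\Phi(\Gamma'\cap\Omega)$ has dense image in the compact group $L/A'$.
\end{lemma}
\begin{proof}
The closure of the image is a closed subsemigroup of a compact group, hence
a subgroup. Let $\mathcal T\subset L$ be its preimage.

Conjugation on imaginary quaternions defines a surjective algebraic
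homomorphism $L\to\SO(3)^m$. The image of $\Phi(\Gamma'\cap\Omega)$ is
Zariski-dense. Compact linear groups are algebraic, so the image of
$\mathcal T$ is dense in $\SO(3)^m$. Thus $\mathcal T$ projects densely to
$M$. Commutators in $\mathcal T$ equal the commutators of their projections
to $M$, and $M$ is perfect. Hence $M\subset\mathcal T$.

Fix $j<m$. Choose $h_1,h_2\in\Gamma'\cap\Omega$ for which
$\alpha=n^+(h_1)_{j,j+1}$ and $\beta=n^-(h_2)_{j+1,j}$ are nonzero.
For arbitrarily small $\varepsilon>0$, there is a sequence of elements
$a\in A'$ whose $j$th successive ratio equals $\varepsilon$ while all other
successive ratios tend to zero. Along it,
$a\,n^-(h_2)a^{-1}\to e_{j+1,j}(\varepsilon\beta)$. We have
\[
\Phi(h_1ah_2)=\Phi(h_1)\,\Phi\bigl(n^+(h_1)\,a\,n^-(h_2)a^{-1}\bigr)\,
a\,\Phi(h_2).
\]
Therefore $\mathcal T$ contains
$\Phi(n^+(h_1)e_{j+1,j}(\varepsilon\beta))$. The $j$th entry of this matrix
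is $1+\varepsilon\alpha\beta$, and its entries outside positions $j,j+1$
equal one. Its projection to $A$ lies in $\mathcal T$ and equals
\[
\exp\bigl(\log|1+\varepsilon\alpha\beta|\,(E_{jj}-E_{j+1,j+1})\bigr).
\]
The logarithm is nonzero for all small $\varepsilon$ and tends to zero with
$\varepsilon$. Thus $\mathcal T$ contains this entire one-parameter group.
Letting $j$ vary gives $A\subset\mathcal T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
We use strong approximation \cite{MVW,Nori}: since $G$ is simply connected
and absolutely almost simple over $\Q$, the closure of the finitely
generated Zariski-dense group $\Gamma_0$ in
$\prod_{p\ne2}\SL_m(\OO\otimes\Z_p)$ is open. Hence there is an odd $q_0$
with $\Lambda(q_0)\subset\Gamma_0\Lambda(q)$ for all odd $q$.

Put $\Gamma'=\Gamma_0\cap\Lambda(q)$ and $A'=A_\Z\cap\Gamma'$. The set
$J\Gamma_0\cap\Lambda(q)$ is a coset of the Zariski-dense group $\Gamma'$,
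so it contains an element $h_0\in\Omega$. Put $v=n^-(h_0)$. Write
$\gamma=x_0lx_0^{-1}$, where $x_0\in G(\R)$ and the entries of $l\in L$
have strictly decreasing absolute values.

Let $\varepsilon>0$. By Lemma~\ref{lem:closure}, choose
$h_1,\ldots,h_b\in\Gamma'\cap\Omega$ such that
$\Phi(h_0)\cdots\Phi(h_b)\in\{\eta\in L:\|\eta-1\|<\varepsilon\}A'$.
Keep this list fixed. By recurrence in the compact group $L/A'$, we can let
$k\to\infty$ along a sequence for which $\gamma^k\in\Lambda(q)$ and
$l^k\to1$ in $L/A'$. For large $k$ there is then $a\in A'$ with
\[
\bigl\|\Phi(h_0)\cdots\Phi(h_b)\,a\,l^{-k}-1\bigr\|<2\varepsilon .
\]
The sequence $a$ is contracting. It can be written as $a_0\cdots a_b$ with
contracting sequences $a_i\in A'$: take $a_1,\ldots,a_b$ to be slowly
growing powers of one fixed element with strictly decreasing entries.

The element $g=h_0a_0\cdots h_ba_b$ lies in $J\Gamma_0\cap\Lambda(q)$;
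write $g=Jw$. By Lemma~\ref{lem:return}, for large $k$,
\[
g=n^-\eta\,l^kn^+,\qquad n^-\to v,\quad n^+\to1,\quad
\|\eta-1\|<3\varepsilon .
\]
Put $x=(n^+)^{-1}vx_0^{-1}$. Then
\[
x\gamma^kx^{-1}g^{-1}
=(n^+)^{-1}v\,(l^kv^{-1}l^{-k})\,\eta^{-1}(n^-)^{-1}
=v\eta^{-1}v^{-1}+o(1).
\]
The matrix $v$ was fixed before $\varepsilon$. For small $\varepsilon$ and
then large $k$, this product is within $\delta$ of one. Once $k$ and $w$
are fixed, that condition is open in $x$, so we may replace $x$ by an
element of the dense group $\Lambda$. Both $x\gamma^kx^{-1}$ and $g$ then
lie in $\Lambda(q)$, which proves \eqref{eq:error}.
\end{proof}

\section{Exact correction by eight block subgroups}
\label{sec:correction}

Let $m=d+r$ with $m\ge24d$. Let $\mathcal U\subset G^8$ consist of the
tuples $(x_1,\ldots,x_8)$ for which the following $8d\times8d$ matrix is
invertible: its $(i,j)$ block is the upper left $d\times d$ corner of
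$x_i^{-1}x_j$. This set is Zariski-open. It is nonempty, as is shown by
permutation matrices sending the first $d$ coordinates to eight disjoint
sets.

\begin{proposition}\label{prop:correction}
For every $(x_1,\ldots,x_8)\in\mathcal U\cap\Lambda^8$ there are an odd $q$
and $\delta>0$ such that each $z\in\Lambda(q)$ with $\|z-1\|<\delta$ can be
written as
\[
z=x_1(1_d\oplus c_1)x_1^{-1}\cdots x_8(1_d\oplus c_8)x_8^{-1},
\qquad c_i\in\BB\cap\SL_r(\OO).
\]
\end{proposition}

\begin{proof}
\emph{An adapted block decomposition.}
Let $P$ be the span of the first $d$ basis vectors of $D^m$, and $Q$ the
span of the others. Put $P_i=x_iP$ and $Q_i=x_iQ$. The group
$H_i=x_i(1_d\oplus\SL_r(\OO))x_i^{-1}$ consists of the elements of
$\Lambda$ that fix $P_i$ pointwise and preserve $Q_i$. The condition
defining $\mathcal U$ says that the natural map
$\bigoplus_jP_j\to\bigoplus_iD^m/Q_i$ is an isomorphism. Thus
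\[
D^m=V\oplus V',\qquad V=\bigoplus_jP_j,\qquad V'=\bigcap_iQ_i,
\]
and $(V\cap Q_i)+(V\cap Q_j)=V$ for $i\ne j$. Put $s=\dim V=8d$, so that
$\dim V'\ge2s$. Choose bases of $V$ and $V'$, and write matrices in the
corresponding blocks. Such a matrix has \emph{level $n$} if it has reduced
norm one, has entries in $\OO$, and is congruent to one modulo $n$. Put
\[
U^+(X)=\begin{pmatrix}1&X\\0&1\end{pmatrix},\qquad
U^-(Y)=\begin{pmatrix}1&0\\Y&1\end{pmatrix}.
\]

The matrix $U^+(X)$ fixes every $P_i$ pointwise, and it preserves $Q_i$ if
the image of $X$ lies in $Q_i$. The matrix $U^-(Y)$ preserves every $Q_i$,
and it fixes $P_i$ pointwise if $Y$ vanishes on $P_i$. Using fixed
projections of $V$, we can split $X$ into summands with images in $Q_i$ and
$Q_{i+1}$. We can likewise split $Y$ into summands vanishing on $P_i$ and
on $P_{i+1}$. The projections and the change of basis have bounded
denominators. Hence there is an odd $n$ such that every $U^\pm$ of level
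$n$ lies in $H_iH_{i+1}$ for each $i\le7$, with factors that tend to one
with it. We may also assume that every matrix $\diag(1,*)$ of level $n$
lies in $H_8$.

Choose an odd $q$ such that all elements of $\Lambda(q)$ have level $n^2$.
It suffices to show that an element $z$ of level $n^2$, sufficiently close
to one, is a product
\begin{equation}\label{eq:five}
U^-\,U^+\,U^-\,U^+\,\diag(1,*)
\end{equation}
of five matrices of level $n$, all as close to one as we wish.

\emph{A left-invertible lower block.}
Fix a small $\varepsilon>0$, and suppose that $z=(z_{ij})_{i,j=1,2}$
satisfies $\|z-1\|<\varepsilon^2$. We claim that there is a matrix $Y$ over
$\OO$ such that
\[
Z=Yz_{11}+n^{-1}z_{21}
\]
has a left inverse over $\OO$ and is arbitrarily close to
$\bigl(\begin{smallmatrix}\varepsilon1_s\\0\end{smallmatrix}\bigr)$.

The matrix $z_{11}$ is invertible over $\HH$, and $\OO$ is dense. We can
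therefore choose the first $s$ rows of $Y$ so that the top block $Z_1$ of
$Z$ is close to $\varepsilon1_s$. The left module
$\mathcal M=\OO^s/\OO^sZ_1$ is then finite, and is killed by an odd integer
$n_1$. Let $\mathcal M'$ be its submodule generated by the rows of
$z_{11}$. Since $z$ is invertible over $\OO$, the remaining $t\ge s$ rows
of $n^{-1}z_{21}$ generate $\mathcal M/\mathcal M'$.

These rows can be altered by elements of $\mathcal M'$ so as to generate
$\mathcal M$. This is Gasch\"utz's lemma for modules, and we recall the
reason. By Nakayama's lemma we may work over the semisimple quotient
$\mathcal R$ of $\OO/n_1\OO$. The rows define a map
$\mathcal R^t\to\mathcal M$ that is onto modulo $\mathcal M'$. Since
$\mathcal M$ is a quotient of $\mathcal R^t$, comparison of multiplicities
shows that the kernel of $\mathcal R^t\to\mathcal M/\mathcal M'$ surjects
onto $\mathcal M'$. Redefine the map on this direct summand accordingly.

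The alteration prescribes the last $t$ rows of $Y$ only modulo $n_1$.
Every residue class modulo $n_1$ is dense in $\HH$. We may thus also make
the last $t$ rows of $Z$ small. The rows of $Z$ now generate $\OO^s$, which
proves the claim.

\emph{Elimination.}
Let $Z^\sharp Z=1$ with $Z^\sharp$ over $\OO$. The solutions of
\[
XZ=n^{-2}(1-z_{11})
\]
are the matrices $X=n^{-2}(1-z_{11})Z^\sharp+T(1-ZZ^\sharp)$. Hence the
solutions over $\OO$ are dense among the solutions over $\HH$. The solution
$n^{-2}(1-z_{11})(Z_1^{-1}\ \ 0)$ has norm $O(\varepsilon)$, so there is
one over $\OO$ of norm $O(\varepsilon)$. Direct multiplication gives
\[
U^-(-nZ)\,U^+(nX)\,U^-(nY)\,z=\begin{pmatrix}1&*\\0&*\end{pmatrix}.
\]
All matrices in this identity have level $n$ and are within
$O(\varepsilon)$ of one. The right side factors as $U^+\diag(1,*)$ with the
same properties, which proves \eqref{eq:five}. For small $\varepsilon$, the
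resulting $c_i$ are close to one and so belong to $\BB$.
\end{proof}

\section{A discrete group meeting every loxodromic class}
\label{sec:main}

\begin{theorem}\label{thm:main}
Let $d$ be the integer of Theorem~\ref{thm:oracle}, and let $m\ge24d$.
There is a finitely generated Zariski-dense subgroup
$\Gamma\subset\Lambda=\SL_m(\OO)$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item The group $\Gamma$ is discrete in $\SL_m(\HH)$.
\item Every nontrivial element of $\Gamma$ has spectral radius greater than
one.
\item Every loxodromic element of $\Lambda$ has a positive power that is
conjugate in $\Lambda$ to an element of $\Gamma$.
\end{enumerate}
\end{theorem}

\paragraph{Order of choices.}
The data of Theorem~\ref{thm:oracle} come first, and then $m$. Next we
choose a diagonal lattice, a transvection, and a congruence level; these
determine $\Gamma$. Only afterwards is a loxodromic element $\gamma$ given.
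The computable map $F$ depends on $\gamma$, but the generators of $\Gamma$
do not.

\subsection{A uniform bound for one matrix coefficient}

Put $r=m-d$ and $y=(1,\ldots,1)^t$. Define a row $f=(f_1,\ldots,f_m)$ as
follows. Put $f_j=1$ for $j\le d$. For $d<j<m$, take $f_j$ in
$\{1,1+\qi,1+\qj,1+\qk\}$, using each value at least three times. Finally,
put $f_m=-\sum_{j<m}f_j$. Then $fy=0$. Considering real parts shows that no
nonempty proper subsum of the $f_j$ vanishes.

For $w\in\Theta(\Delta,r)$, put $\lambda(w)=\rho(w)\oplus\psi(w)\in\Lambda$.

\begin{lemma}\label{lem:coefficient}
There are subgroups $A_0\subset A_\Z$ and $\Delta_1\subset\Delta$ of finite
index, and a constant $c>0$, such that
\begin{equation}\label{eq:coefficient}
|f\lambda y|\ge c\|\lambda\|
\end{equation}
for every $\lambda\ne1$ in $A_0\cup\lambda(\Theta(\Delta_1,r))$.
\end{lemma}
\begin{proof}
Let $A_0$ be the group of $\kappa$th powers in $A_\Z$. The largest entries
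of a nontrivial $a\in A_0$ occupy a nonempty proper set $I$ of positions,
and the other entries are at most $2^{-\kappa}\|a\|$. Hence
\[
|fay|\ge\|a\|\Bigl(\Bigl|\sum_{j\in I}f_j\Bigr|
-2^{-\kappa}\sum_j|f_j|\Bigr),
\]
and a large $\kappa$ suffices for $A_0$.

Next, $f\lambda(w)y=S(\rho(w))+O(\|\psi(w)\|)$. By
Theorem~\ref{thm:oracle}(i), all but finitely many $w\in\Theta(\Delta,r)$
satisfy
\[
|f\lambda(w)y|\ge\tfrac12S(\rho(w))\ge\|\lambda(w)\|/(4d).
\]
The group $\Delta\subset\GL_d(\Z)$ is residually finite. Choose $\Delta_1$
to omit the nontrivial exceptions.
\end{proof}

\begin{lemma}\label{lem:products}
Let $u=1+Tyf\in\Lambda$, where $T$ is a sufficiently large integer.
If $\lambda_1,\ldots,\lambda_n\in G(\R)$ satisfy \eqref{eq:coefficient} and
$k_1,\ldots,k_{n-1}$ are nonzero integers, then
\[
|f\lambda_1u^{k_1}\lambda_2\cdots u^{k_{n-1}}\lambda_ny|\ge2^{n-2}c .
\]
\end{lemma}
\begin{proof}
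Put $\eta=c/(2\|f\|)$, and choose $T$ with
$cT/2\ge\max\{2,(|y|+\eta)/\eta\}$. Consider a vector $x=y\xi+x'$ with
$\xi\in\HH$ and $|x'|\le\eta|\xi|$. If $\lambda$ satisfies
\eqref{eq:coefficient}, then
\[
|f\lambda x|\ge\tfrac c2\|\lambda\||\xi|,\qquad
|\lambda x|\le(|y|+\eta)\|\lambda\||\xi|.
\]
Since $fy=0$, we have $u^k=1+kTyf$. Thus $u^k\lambda x=y\xi'+\lambda x$
with $\xi'=kTf\lambda x$. For $k\ne0$, the choice of $T$ and
$\|\lambda\|\ge1$ give $|\lambda x|\le\eta|\xi'|$ and $|\xi'|\ge2|\xi|$.
Start with $x=y$, apply this $n-1$ times, and finish with the bound for
$|f\lambda_1x|$.
\end{proof}

\begin{lemma}\label{lem:dense}
The group $\Gamma_0=\langle A_0,uA_0u^{-1}\rangle$ is Zariski-dense in $G$.
\end{lemma}
\begin{proof}
The real Lie algebra of its Zariski closure contains the Lie algebra
$\mathfrak a$ of $A$, and also $u\mathfrak au^{-1}$. Being stable under
$\mathfrak a$, it contains each off-diagonal entry of each of its elements,
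placed in the corresponding position. For distinct $i,j,k$, the $(i,k)$
entry of $u(E_{jj}-\frac1m)u^{-1}$ is $-T^2f_jf_k$. The $f_j$ with
$j\ne i,k$ span $\HH$ over $\R$, and $f_k\ne0$. Hence the Lie algebra
contains every space $\HH E_{ik}$. These spaces generate
$\mathfrak{sl}_m(\HH)$, and $G$ is connected.
\end{proof}

\subsection{The group and its conjugacy classes}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $q_0$ be given by Theorem~\ref{thm:approx} for $\Gamma_0$. Put
\[
\Delta'=\{w\in\Delta_1:\rho(w)\equiv1\bmod q_0\},\qquad
\Xi=\lambda(\Theta(\Delta',r)),
\]
and define
\[
\Gamma=\langle A_0,\ uA_0u^{-1},\ u^2\,\Xi\,u^{-2}\rangle .
\]
This group is finitely generated by Theorem~\ref{thm:oracle}(iii), and it
is Zariski-dense by Lemma~\ref{lem:dense}.

\emph{Discreteness and spectral radii.}
A reduced word of length $n\ge1$ in the three displayed subgroups has the
form
\[
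g=u^{i_1}\lambda_1u^{-i_1}\cdots u^{i_n}\lambda_nu^{-i_n},
\]
where consecutive $i_j$ are distinct and each $\lambda_j$ satisfies
\eqref{eq:coefficient}. Since $fu=f$ and $uy=y$,
Lemma~\ref{lem:products} gives $|fgy|\ge2^{n-2}c$. The corresponding
coefficient of the identity is zero. Thus $\Gamma$ is the free product of
the three subgroups, and the identity is isolated in it. This proves (i).

For a cyclically reduced word of length at least two, the same bound shows
that the powers grow exponentially. Every other nontrivial element is
conjugate to a nontrivial element of $A_0$ or of $\Xi$. The first case is
clear, and the second follows from Theorem~\ref{thm:oracle}(ii). This
proves (ii).

\emph{An identity for arbitrary integral blocks.}
Fix a loxodromic $\gamma\in\Lambda$. We claim that for all
$b_1,\ldots,b_8\in\rho(\Delta')$ there are
\[
h_1,\ldots,h_8,w\in\Gamma_0,\qquad c_1,\ldots,c_8\in\BB\cap\SL_r(\OO),
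\qquad x\in\Lambda,\qquad k\ge1,
\]
such that
\begin{equation}\label{eq:identity}
h_1u^2(b_1\oplus c_1)u^{-2}\cdots h_8u^2(b_8\oplus c_8)u^{-2}\,w
=x\gamma^kx^{-1}.
\end{equation}
Put $\hat b_i=u^2(b_i\oplus1)u^{-2}\in\Lambda(q_0)$ and
$g_i=h_1\hat b_1\cdots h_i\hat b_i$. The map $(h_i)\mapsto(g_iu^2)$ is an
automorphism of the variety $G^8$. By Zariski density we can choose the
$h_i\in\Gamma_0$ so that the tuple of elements $x_i=g_iu^2$ lies in
$\mathcal U$. The left side of \eqref{eq:identity} is
\[
x_1(1_d\oplus c_1)x_1^{-1}\cdots x_8(1_d\oplus c_8)x_8^{-1}\cdot g_8w .
\]
Proposition~\ref{prop:correction} gives $q$ and $\delta$ for this tuple.
Apply Theorem~\ref{thm:approx} with these values and with
$J=g_8\in\Gamma_0\Lambda(q_0)$. It provides $w$, $k$, $x$ and an error $z$.
Factoring $z$ by Proposition~\ref{prop:correction} provides the $c_i$ and
proves the claim.

\emph{Realizing the identity inside $\Gamma$.}
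All the unknowns in \eqref{eq:identity} range over recursively enumerable
sets, and the equation can be tested exactly. Given $(b_1,\ldots,b_8)$,
enumerate the candidates, stop at the first solution, and return its
entries $(c_1,\ldots,c_8)$. By the claim the search always stops. It thus
defines a computable map
\[
F:\rho(\Delta')^8\longrightarrow(\BB\cap\SL_r(\OO))^8 .
\]
Let $w_1,\ldots,w_8$ be given by Theorem~\ref{thm:oracle}(iv). The solution
found for $b_i=\rho(w_i)$ has $c_i=\psi(w_i)$. Hence each $b_i\oplus c_i$
equals $\lambda(w_i)$ and lies in $\Xi$. For this solution the left side of
\eqref{eq:identity} belongs to $\Gamma$, which proves (iii).
\end{proof}

\section{Weak commensurability, discreteness, and unipotents}
\label{sec:weak}

\begin{theorem}\label{thm:weak}
For all sufficiently large $m$, there are weakly commensurable, finitely
generated, Zariski-dense subgroups $\Gamma$ and $\Lambda$ of $\SL_m(\HH)$
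such that $\Gamma$ is discrete and has no nontrivial unipotent elements,
while $\Lambda$ is topologically dense and generated by unipotent elements.
In $\SL_{2m}(\C)$, these groups are again Zariski-dense and weakly
commensurable, and exactly one of them is discrete.
\end{theorem}

Theorem~\ref{thm:main} deals with loxodromic elements. The next lemma
reduces every other semisimple element of infinite order to that case.

\begin{lemma}\label{lem:torus}
Let $\gamma\in\Lambda$ be semisimple of infinite order. There is a
loxodromic $\gamma'\in\Lambda$ all of whose positive powers are weakly
commensurable to $\gamma$.
\end{lemma}
\begin{proof}
Choose a maximal $\Q$-torus $T\ni\gamma$. Let $T_0$ be the identity
component of the Zariski closure of $\langle\gamma\rangle$, and let
$\gamma_0$ be a positive power of $\gamma$ lying in $T_0$. Then
$\langle\gamma_0\rangle$ is Zariski-dense in the nontrivial torus $T_0$.
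Choose a $\Q$-subtorus $T_1$ with $T=T_0T_1$ and $T_0\cap T_1$ finite.

Every maximal \'etale $\R$-subalgebra of $M_m(\HH)$ is conjugate to the
diagonal algebra $\C^m$. In the corresponding coordinates on $T(\R)$, the
functions
\[
\chi_{ij}=z_i\bar z_i/(z_j\bar z_j)\qquad(i\ne j)
\]
are nontrivial algebraic characters defined over $\R$, with positive
values. An element of $T(\R)$ is loxodromic exactly when none of them takes
the value one on it.

If $\chi_{ij}$ is nontrivial on $T_0$, then $\chi_{ij}(\gamma_0)\ne1$.
Otherwise it is nontrivial on $T_1$, and we claim that it is nontrivial on
$T_1\cap\Lambda$. The torus $T_1$ is an almost direct product of a
$\Q$-split torus and a $\Q$-anisotropic torus. If the character is
nontrivial on the split part, use a suitable power of $\nu(2)$ for a
cocharacter $\nu$ of that part. If it is nontrivial on the anisotropic
part, it is unbounded on the real points. The integral points of an
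anisotropic torus are cocompact in its real points
\cite[Chapter~4]{PlR}, so the claim holds in this case too.

Finitely many nonzero homomorphisms from an abelian group to $\R$ are
simultaneously nonzero at some element. Thus there is
$\gamma_1\in T_1\cap\Lambda$ with $\chi_{ij}(\gamma_1)\ne1$ for every
$\chi_{ij}$ that is trivial on $T_0$. For a large integer $a$, the element
$\gamma'=\gamma_0^a\gamma_1$ is loxodromic.

Let $\theta$ be a character of $T$ that is trivial on $T_1$ and nontrivial
on $T_0$. Then $\theta(\gamma_0)$ is not a root of unity, and
$\theta(\gamma'^k)=\theta(\gamma_0)^{ak}\ne1$ for all $k\ge1$. This number
is the value at $\gamma$ of a power of $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Take $\Lambda=\SL_m(\OO)$, and let $\Gamma$ be given by
Theorem~\ref{thm:main}. The group $\Lambda$ is dense, and by
Lemma~\ref{lem:elementary} it is generated by finitely many unipotents.
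Theorem~\ref{thm:main}(i)--(ii) gives the stated properties of $\Gamma$.

Since $\Gamma\subset\Lambda$, each semisimple element of infinite order in
$\Gamma$ is weakly commensurable to an element of $\Lambda$, namely itself.
Conversely, let $\gamma\in\Lambda$ be semisimple of infinite order, and
take $\gamma'$ from Lemma~\ref{lem:torus}. By Theorem~\ref{thm:main}(iii),
$\Gamma$ contains a conjugate of a positive power of $\gamma'$. That
conjugate is semisimple, has infinite order, and is weakly commensurable to
$\gamma$.

Finally, $G(\R)$ is closed in $G(\C)=\SL_{2m}(\C)$. Extending scalars does
not affect Zariski density or weak commensurability.
\end{proof}

\begin{remark}
The quaternions are needed in Lemma~\ref{lem:torus}. In $\SL_m(\R)$, a
maximal torus with a pair of nonreal eigenvalues contains no element whose
eigenvalues have distinct absolute values. The return argument above does
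not reach the generic classes of such a torus, and we make no assertion
about weakly commensurable subgroups of $\SL_m(\R)$.
\end{remark}

\end{document}
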